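\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\DBC}{\mathsf{DBC}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\VM}{\mathcal{VM}}
\newcommand{\rat}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Very meager sets and the dual Borel conjecture]{Very meager sets can be big while strongly meager sets are countable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is consistent that the dual Borel conjecture holds, and yet some set $X\subseteq 2^\omega$ of size continuum is covered by two translates of any set of measure one. In particular, a very meager set need not be a countable union of strongly meager sets.
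\end{abstract}
\maketitle

\section{Introduction}

We regard $2^\omega$ as a group under addition mod $2$. Call $X\subseteq 2^\omega$ \emph{strongly meager} ($X\in\SM$) if every null set has a translate disjoint from $X$. Following Kysiak \cite{K} (see also \cite{KW}), call $X$ \emph{very meager} ($X\in\VM$) if for every null set $H$ there is a countable set $T$ with
$$X\cap\bigcap_{z\in T}(H+z)=\emptyset .$$

Three known facts explain why there are two notions.

\begin{lemma}\label{known}
\begin{enumerate}
\item With ``meager'' in place of ``null'', both definitions describe the strong measure zero sets \cite{GMS,K}.
\item Under $\CH$, $\SM$ is not closed under finite unions \cite{BS}.
\item $\VM$ is a $\sigma$-ideal containing $\SM$ \cite{K}.
\end{enumerate}
\end{lemma}

Borel's conjecture therefore has two duals. The usual one, $\DBC$, says that all strongly meager sets are countable. Carlson \cite{C} proved it consistent, and further models were found in \cite{P,BS2,GKSW}. The other dual is consistent as well:

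\begin{theorem}[\cite{K,W}]
It is consistent with $\ZFC$ that all very meager sets are countable.
\end{theorem}

This leaves two questions which, as far as we know, have remained open. Is $\VM$ just the $\sigma$-ideal generated by $\SM$? Are the two duals of Borel's conjecture equivalent? Lemma \ref{known}(2) decides neither, since it gives a union of two strongly meager sets. We show that $\ZFC$ proves neither statement.

\begin{theorem}\label{intro}
It is consistent with $\ZFC$ that $\DBC$ holds and there is $X\subseteq 2^\omega$ of size continuum such that for every null set $H$ there are $z^0,z^1$ with
$$X\cap(H+z^0)\cap(H+z^1)=\emptyset .$$
\end{theorem}

Neither the size of $X$ nor the number of translates can be improved.

The main tool comes from Bartoszy\'nski, Nowik and Weiss \cite{BNW}, who build on \cite{BS}. A random subset of a finite group has nearly independent translates, and most of these translates sample any given distribution evenly. In \cite{BNW} this is used to move a null set away from a large set. Here it shows that two translations, each of which works for a part of a set, can never be merged into one. The use of a null set coded by a Cohen real is Carlson's \cite{C}. Our proof relies on the finite subgroups of $2^\omega$, and we make no claim about the real line.

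We write $\mu$ for the product measure on $2^\omega$ and its finite powers, and $\rat$ for the group of eventually zero sequences. A \emph{box} is a product of basic clopen sets. For a closed set $A$, $\supp A$ consists of the points all of whose neighborhoods meet $A$ in positive measure. We call $A$ \emph{self-supporting} if $A=\supp A\neq\emptyset$. Continuity of translation in $L^1(\mu)$ is used without mention, and Borel sets are reinterpreted in forcing extensions.

\section{Combinatorics}

For real functions on $2^N$ put $\langle f,g\rangle=2^{-N}\sum_a f(a)g(a)$. We begin with a variant of the random choice made in \cite{BS,BNW}.

\begin{theorem}\label{comb}
For every $n$ there is $N$ with the following property. Given $\ell$ and one-to-one maps $s^0,s^1:2^N\to 2^\ell$, there are a homomorphism $h$ of $2^\ell$ onto a group $W$ and a set $C\subseteq W$ with $|C|\le 2^{-n}|W|$ such that the functions
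$$g^i_u(a)=2^{n+1}\,1_C\bigl(h(s^i(a))+u\bigr)-1\qquad(i<2,\ u\in W)$$
satisfy
\begin{enumerate}
\item $|\langle g^i_u,g^i_{u'}\rangle|\le 4^{-n}$ whenever $u\ne u'$,
\item $|\langle g^i_u,\chi\rangle|\le 4^{-n}$ for every character $\chi$ of $2^N$, including $\chi=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A random homomorphism $2^\ell\to 2^{2N+1}$ identifies two given distinct points with probability $2^{-2N-1}$. So some such $h$ makes both $h\circ s^0$ and $h\circ s^1$ one-to-one. Let $W$ be its range.

Put the elements of $W$ into $C$ independently, each with probability $2^{-n-1}$. By Markov's inequality the bound on $|C|$ holds with probability at least $1/2$. Each inner product in (1) or (2) has mean zero and depends on at most $2^{N+1}$ of the independent choices. Changing one choice affects at most two summands, and changes the inner product by at most $2\cdot 4^{n+1}2^{-N}$.

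By McDiarmid's bounded differences inequality, each requirement fails with probability at most $2\exp(-c_n2^N)$, where $c_n>0$ depends only on $n$. There are at most $2^{4N+4}$ requirements, so any large $N$ works.
\end{proof}

Keep this notation, and let $0<\beta\le1$ satisfy $4^{-n}\le\beta^2/2$.

\begin{definition}
A function $f:2^N\to[0,1]$ \emph{$i$-spoils} $u\in W$ if $\langle f,g^i_u\rangle\ge\beta$.
\end{definition}

\begin{lemma}\label{spoil}
Let $f:2^N\to[0,1]$ and $i<2$.
\begin{enumerate}
\item $f$ $i$-spoils at most $2\cdot4^{n+1}\beta^{-2}$ elements of $W$.
\item For each $u$, the proportion of $a'\in2^N$ for which $f(\cdot+a')$ $i$-spoils $u$ is at most $16^{-n}\beta^{-2}$.
\item If $f$ is constant, it $i$-spoils nothing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $m$ elements are spoiled, and let $g$ be the sum of the corresponding functions $g^i_u$. Then
$$m^2\beta^2\le\langle f,g\rangle^2\le\langle g,g\rangle\le m4^{n+1}+m^2\beta^2/2 .$$

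(2) By Parseval's identity, the average of $\langle f(\cdot+a'),g^i_u\rangle^2$ over $a'$ is
$$\sum_\chi\langle f,\chi\rangle^2\langle g^i_u,\chi\rangle^2\le16^{-n}.$$
Apply Markov's inequality.

(3) Use Theorem \ref{comb}(2) with $\chi=1$.
\end{proof}

\section{A $\ZFC$ result}

To apply Theorem \ref{comb} to an arbitrary uncountable set, we must find copies of the group $2^N$ associated with it. This step involves no forcing.

Fix a sequence $\langle x_\alpha:\alpha<\kappa\rangle$ in $2^\omega$. A \emph{family} of dimension $d\ge1$ is a sequence $\langle\bar\alpha_\gamma:\gamma\in\Gamma\rangle$ of one-to-one $d$-tuples from $\kappa$ with pairwise disjoint ranges, where $\Gamma\subseteq\omega_1$ is uncountable. Write
$$\bar\alpha_\gamma=\langle\alpha^k_\gamma:k<d\rangle,\qquad \bar x_\gamma=\langle x_{\alpha^k_\gamma}:k<d\rangle .$$
For $\Delta\subseteq\Gamma$ let $L(\Delta)$ be the set of points of $(2^\omega)^d$ each of whose neighborhoods contains $\bar x_\gamma$ for uncountably many $\gamma\in\Delta$. This set is closed and contains $\bar x_\gamma$ for all but countably many $\gamma\in\Delta$. The operation $L$ preserves finite unions. Consider the statement
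\begin{itemize}
\item[$(*)$] for every family there is an uncountable $\Delta\subseteq\Gamma$ such that $L(\Delta)$ is a product of self-supporting subsets of $2^\omega$.
\end{itemize}

Fix also distinct points $y_\gamma\in2^\omega$ for $\gamma<\omega_1$, and put $\Delta[s]=\{\gamma\in\Delta:s\subseteq y_\gamma\}$.

\begin{definition}
An \emph{$N$-sample} for $\Delta$ consists of a closed set $A\subseteq(2^\omega)^d$ of positive measure, a homomorphism $v:2^N\to(2^\omega)^d$ and a one-to-one map $s:2^N\to2^\ell$, for some $\ell$, such that
$$A+v(a)\subseteq L(\Delta[s(a)])\quad\text{for all }a\in2^N .$$
The sample \emph{moves} the coordinate $k$ if the component $v^k$ of $v$ is not identically zero.
\end{definition}

\begin{lemma}\label{strings}
Let $A$ and $v$ be as above. Suppose that $A+v(a)\subseteq L(\Delta_a)$ for some sets $\Delta_a\subseteq\Delta$, and that the sets $\{y_\gamma\rest\ell:\gamma\in\Delta_a\}$, $a\in 2^N$, are pairwise disjoint. Then $\Delta$ has an $N$-sample with these $v$ and $\ell$. In particular, the length $\ell$ of a sample can be increased at will without changing $v$.
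\end{lemma}

\begin{proof}
As $s$ runs over the maps $2^N\to2^\ell$, the closed sets $A\cap\bigcap_a\bigl(L(\Delta_a[s(a)])+v(a)\bigr)$ cover $A$. One of them has positive measure. For that $s$ each $\Delta_a[s(a)]$ is nonempty, so $s$ is one-to-one.
\end{proof}

\begin{theorem}\label{samples}
Assume $(*)$. For every family $\langle\bar\alpha_\gamma:\gamma\in\Gamma\rangle$ of dimension $d$ there is an uncountable $\Gamma'\subseteq\Gamma$ satisfying one of the following.
\begin{itemize}
\item[(A)] Every uncountable $\Delta\subseteq\Gamma'$ has, for each $N$, an $N$-sample that moves no coordinate.
\item[(B)] There is $j<d$ with this property. Every family $\langle\bar\alpha'_\gamma:\gamma\in\Delta\rangle$ with $\Delta\subseteq\Gamma'$ and $\bar\alpha'_\gamma\rest d=\bar\alpha_\gamma$ has, for each $N$, an $N$-sample that moves no coordinate other than $j$.
\end{itemize}
\end{theorem}

\begin{proof}
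Say that $D\subseteq d$ \emph{determines $y$ on $\Delta$} if for all $\gamma\in\Delta$ and $\ell$ there is a neighborhood $U$ of $\bar x_\gamma\rest D$ such that $y_{\gamma'}\rest\ell=y_\gamma\rest\ell$ whenever $\gamma'\in\Delta$ and $\bar x_{\gamma'}\rest D\in U$.

\medskip
\noindent{\sc Case 1.} No $D$ determines $y$ on an uncountable set. We prove (A) with $\Gamma'=\Gamma$.

For every uncountable $\Delta$ there are distinct strings $s,s'$ of equal length such that
$$\Delta^+=\{\gamma\in\Delta[s]:\bar x_\gamma\in L(\Delta[s'])\}$$
is uncountable. Otherwise all but countably many $\gamma\in\Delta$ would satisfy
$$\forall s\ \bigl(\bar x_\gamma\in L(\Delta[s])\iff s\subseteq y_\gamma\bigr).$$
Since the sets $L(\Delta[s])$ are closed, $D=d$ would determine $y$ on the set of these $\gamma$.

Note that $L(\Delta^+)\subseteq L(\Delta[s'])$. Starting from $\Delta^0=\Delta$, let $\Delta^{m+1}=(\Delta^m)^+$, with witnesses $s_m,s'_m$. The set $A=L(\Delta^{2^N})$ has positive measure by $(*)$, and it lies in $L(\Delta^m[s'_m])$ for every $m<2^N$. The points $y_\gamma$ coming from $\Delta^m[s'_m]$ extend $s'_m$, while those coming from later sets extend $s_m$. So Lemma \ref{strings} applies with $v=0$.

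\medskip
\noindent{\sc Case 2.} Otherwise, take $D$ of least size that determines $y$ on some uncountable $\Gamma'\subseteq\Gamma$. The $y_\gamma$ are distinct, so $D\neq\emptyset$. We prove (B) for any $j\in D$.

Consider a family as in (B), and write the $j$th coordinate first. By $(*)$ we may shrink $\Delta$ so that $L(\Delta)=P\times P'$, where $P\subseteq2^\omega$ and $P'$ are self-supporting, and so that $L(\Delta)$ contains every $\bar x_\gamma$, $\gamma\in\Delta$. (In dimension $1$, $P'$ is a point of measure one.)

Call a box \emph{live} if it contains some $\bar x_\gamma$ with $\gamma\in\Delta$. Then it contains uncountably many. A box $I\times O$ is live exactly when $I$ meets $P$ and $O$ meets $P'$. Call two boxes \emph{separated} if there is $\ell$ such that $y_\gamma\rest\ell\ne y_{\gamma'}\rest\ell$ whenever $\bar x_\gamma$ is in the first and $\bar x_{\gamma'}$ is in the second.

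\medskip
\noindent{\it Claim.} Any two live boxes $I_0\times O$ and $I_1\times O$ contain, respectively, separated live boxes of the form $I_0'\times O'$ and $I_1'\times O'$.
\medskip

Suppose this fails. We show that $D\setminus\{j\}$ determines $y$ on
$$\Delta^*=\{\gamma\in\Delta:\bar x_\gamma\in I_0\times O\},$$
which contradicts the choice of $D$. Fix $\gamma\in\Delta^*$ and $\ell$. There is a box $I\times(O\cap U)$ around $\bar x_\gamma$ on which $y\rest\ell$ is constant, where $I\subseteq I_0$ and $U$ restricts only the coordinates in $D\setminus\{j\}$.

Let $\gamma'\in\Delta^*$ satisfy the restrictions of $U$. Choose a box $I'\times O'\subseteq I_0\times(O\cap U)$ around $\bar x_{\gamma'}$ on which $y\rest\ell$ is constant. The box $I_1\times O'$ is live, so it contains a live box $I''\times O''$ on which $y\rest\ell$ is constant. Now $I\times O''$ and $I'\times O''$ are live, and neither is separated from $I''\times O''$. Hence the three constants agree, and $y_{\gamma'}\rest\ell=y_\gamma\rest\ell$. This proves the claim.

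Next consider pairs $(c,O)$, where $O$ is a box meeting $P'$, and $c:2^N\to2^m$ is an affine map, for some $m$, such that
\begin{equation}\label{dens}
\mu\bigl(P\cap[c(a)]\bigr)>(1-2^{-N})2^{-m}\quad\text{for all }a\in2^N .
\end{equation}
A density point of $P$ gives such a pair with $c$ constant. Given a pair and $a_0\ne a_1$, we refine it so that the boxes $[c(a_0)]\times O$ and $[c(a_1)]\times O$ become separated.

Apply the claim to these two boxes to get $I_0',I_1',O'$. Choose uniformly at random an affine map $c^*:2^N\to2^\omega$ with $c^*(a)\rest m=c(a)$ for all $a$. Three distinct points of $2^N$ are affinely independent, so any three values of $c^*$ are independent, and each $c^*(a)$ is uniform in $[c(a)]$. Condition on the event
$$c^*(a_0)\in P\cap I'_0\quad\text{and}\quad c^*(a_1)\in P\cap I'_1,$$
which has positive probability. By \eqref{dens}, each remaining value misses $P$ with probability less than $2^{-N}$. So there is an outcome in which all values are density points of $P$. A long enough truncation of this $c^*$, together with $O'$, is the required refinement.

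After treating all $a_0\ne a_1$, the boxes $[c(a)]\times O$ are pairwise separated. Let $v^j(a)$ be $c(a)+c(0)$ followed by zeros, let the other components of $v$ vanish, and put
$$A=\{w\in[c(0)]:\forall a\ \ w+v^j(a)\in P\}\times(O\cap P').$$
By \eqref{dens}, $\mu(A)>0$. Apply Lemma \ref{strings} with $\Delta_a=\{\gamma\in\Delta:\bar x_\gamma\in[c(a)]\times O\}$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\kappa>\aleph_1$ be regular with $\kappa^{\aleph_0}=\kappa$. Some ccc extension satisfies $2^{\aleph_0}=\kappa$ and the statement of Theorem \ref{intro}.
\end{theorem}

Let $V_0$ be the extension by $\kappa$ Cohen reals $\langle x_\alpha:\alpha<\kappa\rangle$. Our set is $X=\{x_\alpha:\alpha<\kappa\}$.

For a closed set $K\subseteq2^\omega$ of positive measure, let $\mathbb R(K)$ consist of the triples $q=(\tau^0,\tau^1,e)$ such that $\tau^0,\tau^1\in2^{<\omega}$, $e$ is a finite partial function from $\kappa$ to $2\times\rat$, and for $b=0,1$ the set
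$$P^b_q=[\tau^b]\cap\bigcap\{K+r+x_\alpha:e(\alpha)=(b,r)\}$$
has positive measure. A condition is stronger (smaller) if it extends all three components. If $e(\alpha)=(b,r)$, we say that $q$ puts $\alpha$ on \emph{side} $b$. Let $P_q=P_q^0\times P_q^1$.

This forcing is ccc. Indeed, given uncountably many conditions, we may assume that they have the same strings and that their functions $e$ are pairwise compatible. Two of the sets $P_q$ then meet in positive measure, and the union of these two conditions is a condition.

The strings of a generic filter converge to a pair $z=(z^0,z^1)$, which belongs to the closed set $P_q$ for every $q$ in the filter. Since $K+\rat$ has measure one, any $\alpha\notin\dom e$ can be put on either side. By density,
\begin{equation}\label{cover}
X\subseteq(K+\rat+z^0)\cup(K+\rat+z^1).
\end{equation}

\begin{lemma}\label{generic}
Let $q$ belong to an $\mathbb R(K)$-generic filter over a model $M$.
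\begin{enumerate}
\item If $U\subseteq(2^\omega)^2$ is an open set coded in $M$ and $\mu(U\cap P_{q'})>0$ for all $q'\le q$, then $z\in U$.
\item If $\langle B_n:n\in I\rangle\in M$ is an infinite sequence of closed sets and $\mu(B_n\cap P_q)\to0$, then $z\notin B_n$ for infinitely many $n\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend the strings of $q'$ so that they define a box inside $U$ that meets $P_{q'}$ in positive measure. For (2), apply (1) to the complement of $\bigcap\{B_n:n\in I,\ n>m\}$, for each $m$.
\end{proof}

Over $V_0$ take a finite support iteration of length $\kappa$ with iterands $\mathbb R(K_\xi)$. Let $V_\xi$ be the model after $\xi$ steps and $z_\xi$ the pair added at step $\xi$. By the usual bookkeeping, arrange that every closed set of positive measure coded in $V_\kappa$ is some $K_\xi$, and that $K_\xi=2^\omega$ for cofinally many $\xi$.

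In $V_\kappa$ we have $2^{\aleph_0}=\kappa$. Given a null set $H$, choose $K_\xi$ disjoint from $H+\rat$. By \eqref{cover}, $X\cap(H+z^0_\xi)\cap(H+z^1_\xi)=\emptyset$. Every $\omega_1$-sequence of reals appears before stage $\kappa$, so Theorem \ref{main} reduces to the next lemma.

\begin{lemma}\label{kill}
Suppose that $K_\zeta=2^\omega$ and that $\langle y_\gamma:\gamma<\omega_1\rangle\in V_\zeta$ is a one-to-one enumeration of a set $Y\subseteq 2^\omega$. Then there is a null set $H$, coded in $V_{\zeta+1}$, such that $Y+H=2^\omega$ in $V_\kappa$.
\end{lemma}

Carlson's argument cannot be used here as it stands. It would show that no uncountable subset of $Y$ can be moved off $H$, and by \eqref{cover} this is false when $Y\subseteq X$. The later sets $K_\xi$ depend on $H$, and they can make the conditions we need incompatible. In the rest of this section we show that all such incompatibility is controlled by the measure of one product set.

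Work in some $V_\zeta$, with a segment of the iteration that begins at $\zeta$. We use only the dense set of conditions whose coordinates are actual triples $(\tau^0,\tau^1,e)$.

\begin{definition}
Conditions $\langle p_\gamma:\gamma\in\Gamma\rangle$ and a family $\langle\bar\alpha_\gamma:\gamma\in\Gamma\rangle$ of dimension $d$ form a \emph{uniform system} if the domains of the $p_\gamma$ form a $\Delta$-system with a root $R$, and for $\xi\in R$,
$$p_\gamma(\xi)=\bigl(\tau^0_\xi,\ \tau^1_\xi,\ e_\xi\cup\{(\alpha^k_\gamma,t_\xi(k)):k\in\dom t_\xi\}\bigr).$$
Here $\tau^0_\xi,\tau^1_\xi,e_\xi$ and the partial function $t_\xi$ from $d$ to $2\times\rat$ do not depend on $\gamma$, and $\dom e_\xi$ contains no $\alpha^k_\gamma$.
\end{definition}

Any conditions and any family on the same index set can be made uniform by shrinking $\Gamma$ and lengthening the tuples. First find $R$. Then apply the $\Delta$-system lemma to the sets of ordinals mentioned in $\bar\alpha_\gamma$ or in the triples $p_\gamma(\xi)$, $\xi\in R$. Append the new non-root ordinals to $\bar\alpha_\gamma$, and fix one of the countably many remaining patterns.

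For a uniform system, $\xi\in R$, $C\subseteq2^\omega$ and $w\in(2^\omega)^2$, let
$$Q_\xi(C,w)=\{\bar x\in(2^\omega)^d:x^k\in C+r+w^b\text{ whenever }t_\xi(k)=(b,r)\}.$$
In the extension by a generic filter $G$, put $Q=\bigcap_{\xi\in R}Q_\xi(K_\xi,z_\xi)$. This is a product of $d$ closed sets.

\begin{lemma}\label{key}
Suppose that $G$ contains a condition of the uniform system. If $\Delta\subseteq\Gamma$ belongs to $V_\zeta$ and $\mu(L(\Delta)\cap Q)>0$, then $p_\gamma\in G$ for uncountably many $\gamma\in\Delta$.
\end{lemma}

\begin{proof}
Let $q$ extend a condition of the system and force $\mu(L(\Delta)\cap Q)>0$. It is enough to show that $q$ is compatible with $p_\gamma$ for uncountably many $\gamma\in\Delta$. By continuity we may strengthen $q$ so that, for some rational $\delta>0$, it forces
\begin{equation}\label{robust}
\mu\Bigl(L(\Delta)\cap\bigcap_{\xi\in R}Q_\xi(K_\xi,w_\xi)\Bigr)>\delta
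\end{equation}
for all $\langle w_\xi:\xi\in R\rangle$ such that $w_\xi$ extends the strings of $q(\xi)$.

Now go through $R$ in decreasing order. At $\xi$, keep $q(\xi)=(\tau^0,\tau^1,e)$ fixed. Strengthen $q\rest\xi$ so that, for some rational $\theta_\xi>0$ and clopen $C_\xi$, it forces
$$\mu(P^0_{q(\xi)}),\ \mu(P^1_{q(\xi)})>\theta_\xi,\qquad K_\xi\subseteq C_\xi,\qquad(|e|+d)\,\mu(C_\xi\setminus K_\xi)<\delta\theta_\xi .$$
Later steps do not change $q(\xi)$.

Define $\tilde P^b_\xi$ in the same way as $P^b_{q(\xi)}$, with $C_\xi$ in place of $K_\xi$. It is a clopen set of measure greater than $\theta_\xi$. With $C_\xi$ in place of $K_\xi$, inequality \eqref{robust} is true in $V_\zeta$ for all $w\in\prod_{\xi,b}\tilde P^b_\xi$. By Fubini's theorem, some $\bar x\in L(\Delta)$ lies in $\bigcap_\xi Q_\xi(C_\xi,w_\xi)$ for a set of such $w$ of relative measure greater than $\delta$. That set of $w$ is a product, so for all $\xi\in R$ and $b<2$,
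\begin{equation}\label{factor}
\mu\Bigl(\tilde P^b_\xi\cap\bigcap\{C_\xi+r+x^k:t_\xi(k)=(b,r)\}\Bigr)>\delta\theta_\xi .
\end{equation}

The sets $C_\xi$ are clopen, so \eqref{factor} also holds with $\bar x_\gamma$ in place of $\bar x$, for uncountably many $\gamma\in\Delta$. For all but finitely many of these, $\dom p_\gamma\cap\dom q=R$ and no triple of $q$ mentions an entry of $\bar\alpha_\gamma$. For such $\gamma$, the coordinatewise union of $q$ and $p_\gamma$ is a condition, by induction on the coordinate $\xi$. There is something to check only for $\xi\in R$. There, replacing $C_\xi$ by $K_\xi$ throughout \eqref{factor} lowers the measure by less than $\delta\theta_\xi$.
\end{proof}

\begin{lemma}\label{star}
Every $V_\zeta$ satisfies $(*)$.
\end{lemma}

\begin{proof}
In $V_0$, the set $L(\Gamma)$ contains a box, for every family. Indeed, it is coded using countably many of the Cohen reals, and it contains a tuple $\bar x_\gamma$ made of other ones. So it is not nowhere dense.

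Work in $V_0$. Suppose that $p$ forces a given name to be a family in $V_\zeta$ of dimension $d$, which we may take to be indexed by $\omega_1$. Choose $p_\gamma\le p$ deciding its $\gamma$th tuple. By ccc each ordinal occurs in only countably many of the decided tuples, so uncountably many of them are pairwise disjoint. Pass to a uniform system, and shrink it so that $L(\Gamma)$ is a box $O$ containing all the $\bar x_\gamma$. Let $G$ contain some $p_\gamma$, and put $S=\{\gamma\in\Gamma:p_\gamma\in G\}$.

We claim that $\bar x_\gamma\in\supp(O\cap Q)$ for $\gamma\in S$. We add the sets $Q_\xi(K_\xi,z_\xi)$ to the intersection one at a time, in increasing order of $\xi$. Suppose that $A$ is a closed set coded in $V_\xi$ with $\bar x_\gamma\in\supp A$, and let $O'$ be a box around $\bar x_\gamma$. The set
$$U=\{w:\mu(A\cap O'\cap Q_\xi(K_\xi,w))>0\}$$
is open. For $q'\le p_\gamma(\xi)$, the function $\bar x\mapsto\mu\{w\in P_{q'}:\bar x\in Q_\xi(K_\xi,w)\}$ is continuous and equals $\mu(P_{q'})$ at $\bar x_\gamma$. Its integral over $A\cap O'$ is therefore positive, and so $\mu(U\cap P_{q'})>0$. By Lemma \ref{generic}(1), $z_\xi\in U$. The claim follows.

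Thus $\supp(O\cap Q)$ is nonempty and contains $L(S)$. Conversely, if a box $O'$ meets $\supp(O\cap Q)$, then Lemma \ref{key} applies to $\{\gamma\in\Gamma:\bar x_\gamma\in O'\}$. Hence $L(S)=\supp(O\cap Q)$, which is a product of self-supporting sets. This remains true after the appended coordinates are dropped. Since $p$ was arbitrary, $(*)$ is forced.
\end{proof}

\section{Proof of Lemma \ref{kill}}

Work in $V_\zeta$. Since $K_\zeta=2^\omega$, the real $z^0_\zeta$ is Cohen over $V_\zeta$. Hence $V_{\zeta+1}$ contains a sequence of clopen sets $J_n$ with $\mu(J_n)\le2^{-n}$ that agrees infinitely often with each such sequence from $V_\zeta$. Let
$$H=\{x\in2^\omega:\exists^\infty n\ x\in J_n\}.$$
Suppose towards a contradiction that $p\Vdash\dot z\notin Y+\dot H$.

We first construct a number $m$, two uniform systems $\langle p^i_\gamma,\bar\alpha^i_\gamma:\gamma\in\Gamma^i\rangle$ for $i<2$, and indices $\gamma_i\in\Gamma^i$. The objects attached to the $i$th system carry the superscript $i$. We require:
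\begin{itemize}
\item[(a)] $p^i_\gamma\Vdash\forall n\ge m\ \ y_\gamma+\dot z\notin\dot J_n$;
\item[(b)] $\bar x^i_{\gamma_i}\in L^i(\Gamma^i)$, and $p^1_{\gamma_1}\le p^0_{\gamma_0}$.
\end{itemize}

For each $\gamma$ choose a condition below $p$ that decides from which point on $y_\gamma+\dot z\notin\dot J_n$. Shrink the index set to make this point constant. Attach any family of dimension one, and pass to a uniform system. By Lemma \ref{star} we may shrink further, so that the index set $\Gamma^0$ satisfies (A) or (B) of Theorem \ref{samples}. Pick $\gamma_0$ as in (b). In case (A), let the second system equal the first, and let $\gamma_1=\gamma_0$.

In case (B), let $j$ be the distinguished coordinate. Consider any $\gamma\in\Gamma^0$ such that the $j$th entry $\alpha$ of $\bar\alpha^0_\gamma$ is not mentioned in $p^0_{\gamma_0}$. Extend $p^0_{\gamma_0}$ to a condition that puts $\alpha$ on side $1-b$ at every $\xi\in R^0$ where $t^0_\xi(j)$ is defined and has side $b$. This can be done in increasing order of $\xi$, since the step at $\xi$ changes no coordinate above $\xi$. Extend once more, to a condition $p^1_\gamma$ that decides from which point on $y_\gamma+\dot z\notin\dot J_n$. Pass to a uniform system whose tuples lengthen the $\bar\alpha^0_\gamma$ and on which this point is constant. Then choose $m$ and $\gamma_1$. We have arranged that
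\begin{itemize}
\item[(c)] in case (B), if $t^0_\xi(j)$ and $t^1_\xi(j)$ are both defined, then their sides differ.
\end{itemize}

\bigskip

For each $n$ take $N=N_n$ from Theorem \ref{comb}. By (b), there are uncountably many $\gamma\in\Gamma^i$ such that $\bar x^i_\gamma$ agrees with $\bar x^i_{\gamma_i}$ in the first $n$ digits of every coordinate. Theorem \ref{samples} gives an $N$-sample $(A^i_n,v^i_n,s^i_n)$ for the set of these $\gamma$. By Lemma \ref{strings}, we may give the two samples the same length $\ell_n$. Apply Theorem \ref{comb} to $s^0_n,s^1_n$ to get $h_n,W_n,C_n$, and put
$$J^*_n=\{x\in2^\omega:h_n(x\rest\ell_n)\in C_n\}.$$
This sequence lies in $V_\zeta$, and $\mu(J^*_n)\le2^{-n}$.

Call $c=(i,\xi,k)$ a \emph{test at stage $\xi$} if $\xi\in R^i$, $\xi>\zeta$ and $k\in\dom t^i_\xi$. Stage $\zeta$ is left out because it places no restriction on $Q^i$. Let $M$ be the number of tests, and put $\beta=1/(4M+4)$.

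Fix a generic filter $G$ containing $p^*=p^1_{\gamma_1}$. The set
$$I=\{n\ge m:J_n=J^*_n\text{ and }4^{-n}\le\beta^2/2\}$$
is infinite and belongs to $V_{\zeta+1}$. For $n\in I$, a test $c=(i,\xi,k)$ with $t^i_\xi(k)=(b,r)$, and $w\in(2^\omega)^2$, define
$$f^w_{c,n}(a)=\frac{\mu\{\bar x\in A^i_n+v^i_n(a):x^k\notin K_\xi+r+w^b\}}{\mu(A^i_n)}\qquad(a\in2^{N_n}).$$
This depends only on $w^b$, and does so continuously. Say that \emph{$c$ spoils $u\in W_n$ at $w$} if $f^w_{c,n}$ $i$-spoils $u$. We need three observations.

First, let $x^*$ be the $k$th coordinate of $\bar x^i_{\gamma_i}$. By (b), every $w\in P_{p^*(\xi)}$ has $w^b\in K_\xi+r+x^*$. Every $\bar x\in A^i_n+v^i_n(a)$ has $x^k\rest n=x^*\rest n$. So Fubini's theorem gives
\begin{equation}\label{mean}
\int_{P_{p^*(\xi)}}\langle f^w_{c,n},1\rangle\,d\mu(w)\le\sup_{x\restriction n=0}\mu\bigl(K_\xi\setminus(K_\xi+x)\bigr)\longrightarrow0 .
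\end{equation}

Second, adding the $k$th component of $v^i_n(a')$ to $w^b$ preserves $\mu$ and turns $f^w_{c,n}$ into $f^w_{c,n}(\cdot+a')$. Averaging over $a'$ and using Lemma \ref{spoil}(2), we get for each $u\in W_n$
\begin{equation}\label{rare}
\mu\{w^b:c\text{ spoils }u\text{ at }w\}\le16^{-n}\beta^{-2}.
\end{equation}

Third, if the sample does not move $k$, then $f^w_{c,n}$ is constant and $c$ spoils nothing. So at most two tests at a given stage can spoil anything. If there are two, then by (c) one depends only on $w^0$ and the other only on $w^1$.

\begin{lemma}\label{once}
There is $n\in I$ with the following properties, where each test at stage $\xi$ is evaluated at $w=z_\xi$:
\begin{enumerate}
\item $\langle f_{c,n},1\rangle<\beta$ for every test $c$,
\item no element of $W_n$ is spoiled by two different tests.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the finitely many stages of the tests in increasing order. Suppose that $I'\subseteq I$ is an infinite set in $V_\xi$ on which (1) and (2) hold for the tests at stages below $\xi$. For $n\in I'$, let $B_n$ be the set of $w$ for which some test $c$ at stage $\xi$ does one of the following:
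\begin{itemize}
\item it has $\langle f^w_{c,n},1\rangle\ge\beta$;
\item it spoils at $w$ an element that was spoiled at an earlier stage;
\item it spoils at $w$ an element that another test at stage $\xi$ also spoils at $w$.
\end{itemize}
The sets $B_n$ are closed, and their sequence belongs to $V_\xi$.

By \eqref{mean}, the first alternative occurs on a subset of $P_{p^*(\xi)}$ whose measure tends to $0$. By Lemma \ref{spoil}(1), only $O(4^n)$ elements were spoiled earlier, so by \eqref{rare} the second alternative has measure $O(4^{-n})$. The third also has measure $O(4^{-n})$. Indeed, once $w^0$ is fixed, one of the two tests spoils a fixed set of $O(4^n)$ elements, and \eqref{rare} applies to the other test in the variable $w^1$. The implied constants depend only on $M$.

Thus $\mu(B_n\cap P_{p^*(\xi)})\to0$. By Lemma \ref{generic}(2), the set $\{n\in I':z_\xi\notin B_n\}$ is infinite. It lies in $V_{\xi+1}$, so the induction continues.
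\end{proof}

Fix such an $n$. Let $z$ be the value of $\dot z$, and let $u=h_n(z\rest\ell_n)$. By Lemma \ref{once}(2), there is $i<2$ such that no test of the $i$th system spoils $u$. Let $F$ be the sum of $f_{c,n}$ over the tests of that system, and let $\rho=g^i_u+1\ge0$. Then
$$\langle F,\rho\rangle\le2\beta M<\tfrac12<1-4^{-n}\le\langle1,\rho\rangle .$$
So there is $a\in2^{N_n}$ with $\rho(a)>0$ and $F(a)<1$.

Since $F(a)<1$, the set $A^i_n+v^i_n(a)$ meets $Q^i$ in positive measure. It is contained in $L^i(\Gamma^i[s^i_n(a)])$. By Lemma \ref{key}, there is $\gamma\in\Gamma^i$ with $p^i_\gamma\in G$ and $y_\gamma\rest\ell_n=s^i_n(a)$. Since $\rho(a)>0$,
$$h_n\bigl((y_\gamma+z)\rest\ell_n\bigr)=h_n(s^i_n(a))+u\in C_n .$$
Hence $y_\gamma+z\in J^*_n=J_n$, although $n\ge m$. This contradicts (a), and proves Lemma \ref{kill} and Theorem \ref{main}. \qed

\end{document}
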